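\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\bf X}}
\newcommand{\z}{{\bf z}}
\newcommand{\dR}{\delta{\bf R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The long-time law of Brownian motion on minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a properly immersed minimal hypersurface, the mean and the mean-square Euclidean displacement $\dR$ of a Brownian particle are known to take their flat-space values. We determine the whole probability density $P$ at long times. For every connected $d$-dimensional minimal submanifold of $\R^n$ we prove that $(4\pi Dt)^{d/2}P(x,x',t)-\A(x,x')e^{-\dR^2/4Dt}$ tends to zero uniformly in $x$, with an amplitude $\A$ given explicitly in terms of bounded harmonic functions. Nothing is assumed about curvature, topology, volume growth or completeness. On a complete minimal surface the amplitude is $1/\Theta$, where $\Theta$ is the density at infinity. The proof also answers a question of Gimeno on the on-diagonal heat kernel. For finite $\Theta$, all moments of the Euclidean and of the geodesic displacement are asymptotic to the flat ones. Finally, we bound the deviations of the mean-square geodesic displacement and of the fourth Euclidean moment at all times; the second bound is asymptotically attained on the Schwarz P surface.

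\medskip
\noindent 05.40.Jc, 02.40.Hw, 87.15.Vv
\end{abstract}

\section{Introduction}

Lateral diffusion in a membrane is commonly modelled by Brownian motion on a curved surface. Minimal surfaces have a special place in this subject, since they describe the cubic phases of lipids and surfactants \cite{AW,Holyst}, and since the Cartesian coordinates of a particle moving on them have no drift. Castro-Villarreal \cite{CV,CV2} compared the geodesic displacement $s$ with the Euclidean displacement $\dR$ and obtained, for $d$-dimensional minimal hypersurfaces, the exact formulas
\begin{equation}\label{einstein}
\av{\dR}=0,\qquad \av{\dR^2}=2dDt .
\end{equation}
For $\av{s^2}$ he gave a short-time expansion, which does depend on the curvature. At the end of \cite{CV} he suggested that the flat behaviour extends to the higher moments, and that the probability density itself might be found.

In this paper we find the density at long times, in every dimension and codimension. Our main result, Theorem \ref{main}, states that on any connected minimal submanifold of $\R^n$
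\begin{equation}\label{intro}
P(x,x',t)=\frac{1}{(4\pi Dt)^{d/2}}\left[\sum_i\frac{h_i(x)h_i(x')}{\Theta_i}\,e^{-\dR^2/4Dt}+o(1)\right],\qquad t\to\infty,
\end{equation}
uniformly in $x$. The index $i$ runs over the indecomposable ways of escaping to infinity that carry a finite volume density $\Theta_i$, and $h_i$ is the probability of escaping in the $i$-th way. On a complete surface the sum reduces to $1/\Theta$, where $\Theta$ is the density at infinity. We then settle the question of the higher moments. At any positive time the even moments of $|\dR|$ beyond the second are strictly smaller than the flat ones, except on a plane. Nevertheless, for finite $\Theta$ all moments of $|\dR|$, and also of $s$, are asymptotic to the flat ones. For faster volume growth this can fail, and we prove a sharp inequality that limits the failure.

The Gaussian upper bound for $P$ on minimal submanifolds is due to Cheng, Li and Yau \cite{CLY} and to Markvorsen \cite{Mark}. The closest earlier result in the other direction that we know is that of Gimeno \cite{Gimeno}. For proper immersions with $\Theta<1/C_d$ he proved
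\begin{equation}\label{gimeno}
\frac{(1-C_d\Theta)^2}{\Theta}\le\limsup_{t\to\infty}\,(4\pi Dt)^{d/2}P(x,x,t)\le1 ,
\end{equation}
with an explicit constant $C_d>0$, and he asked whether $C_d$ can be replaced by zero. We show that it can, and moreover we identify the limit. Formula (\ref{intro}) is a counterpart of Li's theorem \cite{Li} for manifolds with nonnegative Ricci curvature and maximal volume growth. The global Harnack inequality available in that setting fails in ours, already for higher-dimensional catenoids. When the structure of the ends is prescribed, two-sided estimates are known on connected sums \cite{GSC,GISC} and precise expansions on asymptotically conic manifolds \cite{Sher}. A limit given by a sum of products of minimal harmonic functions was found for multicone domains in \cite{Collet}. Our argument needs no description of the ends or of the tangent cones at infinity. For the moments we adapt the entropy method of Nash \cite{Nash}. The asymptotic agreement of $s$ and $|\dR|$ is a probabilistic relative of Florit-Simon's equivalence of intrinsic and extrinsic area bounds \cite{FS}.

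The plan is the following. Section \ref{prelim} fixes the geometrical notation. Section \ref{diffusion} introduces the diffusion, the observables and the amplitude in (\ref{intro}). In Section \ref{results} we prove (\ref{intro}), then the bounds valid at all times, and then the limits of the moments. Section \ref{conclusion} contains our conclusions. The standard theorems that we use are stated in the appendix.

\section{Preliminaries and notation}\label{prelim}

Throughout, $\M$ is a connected $d$-dimensional manifold without boundary and $\X:\M\to\R^n$ is a smooth immersion. We denote by $g$, $dv$ and $\Delta_g$ the induced metric, volume element and Laplace--Beltrami operator. The immersion is always minimal, that is, $\Delta_g\X=0$. It is called proper if preimages of compact sets are compact. Neither properness nor completeness is assumed unless stated. We choose units in which $D=1$; the general case is recovered by writing $Dt$ for $t$. The letter $C$ denotes constants independent of time.

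Let ${\bf V}^T$ and ${\bf V}^N$ be the tangent and normal parts of an ambient vector ${\bf V}$. For $\z\in\R^n$, minimality gives
\begin{equation}\label{lap}
\Delta_g|\X-\z|^2=2d,\qquad \big|\nabla|\X-\z|^2\big|=2\,|(\X-\z)^T| .
\end{equation}
Therefore the $d$-dimensional Gaussian restricted to $\M$,
\begin{equation}
\rho^{\z}_t(x)=(4\pi t)^{-d/2}\exp\left(-\frac{|\X(x)-\z|^2}{4t}\right),
\end{equation}
satisfies
\begin{equation}\label{super}
(\partial_t-\Delta_g)\rho^{\z}_t=\frac{|(\X-\z)^N|^2}{4t^2}\,\rho^{\z}_t\ \ge0 .
\end{equation}

We fix a starting point $x'\in\M$ and write $\dR=\X-\X(x')$ and $\rho_t=\rho_t^{\X(x')}$. Let $V(r)$ be the volume of $\{x\in\M:|\dR|\le r\}$, and let $\theta(r)=V(r)/(\omega_dr^d)$, where $\omega_d$ is the volume of the unit ball of $\R^d$. By Fubini's theorem, the Gaussian area of $\M$ is an average of $\theta$:
\begin{equation}\label{F}
\F(t)\equiv\int_\M\rho_t\,dv=\frac{1}{\Gamma(1+d/2)}\int_0^\infty\theta\big(\sqrt{4t\xi}\big)\,\xi^{d/2}e^{-\xi}\,d\xi .
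\end{equation}
For a proper immersion $\theta$ is nondecreasing, by the monotonicity formula \cite{CM}. If $\M$ is complete but not proper, then $V(r)=\infty$ for large $r$. Indeed, some set $\{|\dR|\le r\}$ then contains infinitely many disjoint unit geodesic balls, and each has volume at least $\omega_d$ (see \cite{FS}). Thus every complete $\M$ has a \emph{density at infinity}
\begin{equation}
\Theta=\lim_{r\to\infty}\theta(r)=\lim_{t\to\infty}\F(t)\in[1,\infty],
\end{equation}
with $\F(t)\le\Theta$, and it is proper whenever $\F$ is finite.

\section{Diffusion equation and observables on minimal submanifolds}\label{diffusion}

The probability density $P(x,x',t)$ is the heat kernel, namely the smallest positive fundamental solution of $\partial_tP=\Delta_gP$. We put $p_t=P(\cdot,x',t)$ and
\begin{equation}
T_tf(x)=\int_\M P(x,y,t)f(y)\,dv_y,\qquad \av{f}=\av{f}_t=T_tf(x').
\end{equation}
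The kernel is symmetric, $T_t$ is a semigroup, and $T_t1\le1$. In particular $(T_tf)^2\le T_t(f^2)$. The position of the particle is $B_t$ and its lifetime is $\zeta$. Probabilities and expectations for a particle starting at $x$ are written $\mathbb P_x$ and $\mathbb E_x$.

\paragraph{Displacements.} As in \cite{CV}, the observables are the Euclidean displacement $\dR$, its projection $\dR_\perp$ to a fixed hyperplane, and the geodesic distance $s$ from $x'$. Clearly $s\ge|\dR|$. We abbreviate $u=\dR^2$. For integers $k\ge2$, equation (\ref{lap}) gives
\begin{equation}\label{lapk}
\Delta_gu^k=2k(d+2k-2)u^{k-1}-4k(k-1)u^{k-2}|\dR^N|^2 .
\end{equation}
The following facts are known; the second inequality is the bound of \cite{CLY,Mark}. We include the short proof because we need them without completeness.

\begin{proposition}\label{basic}
For all $t,\tau>0$ and $\z\in\R^n$,
\begin{align}
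T_\tau\rho_t^{\z}&\le\rho^{\z}_{t+\tau},\label{G1}\\
P(x,y,t)&\le\rho_t^{\X(y)}(x),\label{G2}\\
T_t|\X-\z|^2&\le|\X-\z|^2+2dt .\label{G3}
\end{align}
If the immersion is proper, then $T_t1=1$, and for every integer $k\ge1$
\begin{equation}\label{dynkin}
\av{u^k}_t=\int_0^t\av{\Delta_gu^k}_\tau d\tau<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Inequalities (\ref{G1}) and (\ref{G3}) follow from (\ref{super}), (\ref{lap}) and the comparison principle (H1) of the appendix. On a small neighbourhood of $y$ the measures $\rho_t^{\X(y)}dv$ tend to the unit mass at $y$ as $t\to0$. Hence (\ref{G2}) follows from (\ref{G1}) in this limit.

Let the immersion be proper, and let $\sigma_r$ be the first time at which $u(B_t)=r^2$. The particle cannot be lost before $\sigma_r$, and It\^o's formula gives $r^2\,\mathbb P_{x'}(\sigma_r\le t)\le2dt$. So $\zeta=\infty$ almost surely. Next apply It\^o's formula to $u^k$ up to time $\sigma_r$. With (\ref{lapk}) and Fatou's lemma, it gives $\av{u^k}\le C_kt^k$ by induction on $k$. The stochastic integrals are therefore true martingales, and (\ref{dynkin}) follows.
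\end{proof}

\begin{remark}
The case $k=1$ of (\ref{dynkin}) is the second formula in (\ref{einstein}). Some hypothesis is needed for it, since there are complete minimal surfaces inside a ball \cite{Nad}. The proof of our main theorem uses only the inequality (\ref{G3}).
\end{remark}

\paragraph{Density of a function.} The next proposition is a semigroup version of the weighted Gaussian monotonicity formula, which goes back to Huisken \cite{Huisken}.

\begin{proposition}\label{mass}
Let $f\ge0$ be measurable, with $f\le T_\tau f$ for all $\tau>0$. Then $\int f\rho^{\z}_t\,dv$ is nondecreasing in $t$, and its limit
\begin{equation}
\Theta[f]=\lim_{t\to\infty}\int_\M f\rho_t^{\z}\,dv\in[0,\infty]
\end{equation}
does not depend on $\z$. Moreover $\Theta[T_\tau f]=\Theta[f]$ and $\sup f\le\Theta[f]$.
\end{proposition}

\begin{proof}
By the symmetry of $P$ and (\ref{G1}),
\[
\int f\rho_t^{\z}\,dv\le\int(T_\tau f)\rho_t^{\z}\,dv=\int f\,T_\tau\rho^{\z}_t\,dv\le\int f\rho^{\z}_{t+\tau}\,dv .
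\]
This proves the monotonicity and the equality $\Theta[T_\tau f]=\Theta[f]$. For $\eta>0$ the triangle inequality gives
\[
\rho_t^{\z}\le(1+\eta)^{d/2}\,e^{|\z-\z'|^2/4\eta t}\,\rho^{\z'}_{(1+\eta)t}.
\]
Letting $t\to\infty$ and then $\eta\to0$, we see that the limit is independent of the centre. Finally, (\ref{G2}) gives $f(y)\le T_tf(y)\le\int f\rho_t^{\X(y)}dv\le\Theta[f]$.
\end{proof}

\paragraph{The amplitude.} Let $\B$ be the space of bounded functions $h$ with $T_th=h$ for all $t$. These functions are smooth and harmonic. If $T_t1=1$, then $\B$ consists of all bounded harmonic functions.

Call an event \emph{invariant} if it is contained in $\{\zeta=\infty\}$ and is unchanged by time shifts of the path. A typical example is that the particle eventually remains in a given end. For such an event $E$, the function $h_E(x)=\mathbb P_x(E)$ belongs to $\B$. Either it vanishes identically, and we call $E$ null, or it is everywhere positive with supremum one; see (P1) in the appendix. An \emph{atom} is a non-null invariant event that cannot be split into two non-null invariant events. Up to null events, the atoms are disjoint and at most countable in number.

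Let $E_i$ be those atoms for which $\Theta[h_{E_i}]$ is finite. We put
\begin{equation}\label{amp}
h_i=h_{E_i},\qquad\Theta_i=\Theta[h_i],\qquad \A(x,x')=\sum_i\frac{h_i(x)h_i(x')}{\Theta_i},
\end{equation}
an empty sum being zero. Since $\Theta_i\ge\sup h_i=1$ and $\sum_ih_i\le1$, we have $0\le\A\le1$. From now on $a=\A(\cdot,x')$, which is an element of $\B$.

\begin{proposition}\label{kernel}
We have $\Theta[a]=\sum_ih_i(x')$ and $\Theta[a^2]=a(x')$. Every $h\in\B$ with $\Theta[h^2]<\infty$ satisfies
\begin{equation}\label{CS}
h(x')^2\le a(x')\,\Theta[h^2].
\end{equation}
\end{proposition}

\begin{proof}
For each $t$, the map $E\mapsto\int h_E\rho_t\,dv$ is a measure on the invariant events. These measures increase with $t$, so their limit $\mu(E)=\Theta[h_E]$ is also a measure. For a bounded invariant random variable $Z$ write $h_Z(x)=\mathbb E_xZ$. If $Z\ge0$, monotone convergence gives $\Theta[h_Z]=\int Z\,d\mu$.

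By (P1), any $h\in\B$ equals $h_Z$ with $Z=\lim_th(B_t)$. We have $h^2\le T_\tau(h^2)$, and $T_\tau(h^2)$ increases to $h_{Z^2}$ as $\tau\to\infty$. Exchanging the suprema over $t$ and $\tau$ and using Proposition \ref{mass}, we get
\begin{equation}\label{isom}
\int Z^2d\mu=\Theta[h_{Z^2}]=\sup_\tau\Theta[T_\tau(h^2)]=\Theta[h^2].
\end{equation}

Every non-null invariant event has $\mu(E)\ge\sup h_E=1$. An event of finite measure can thus be split into at most $\mu(E)$ non-null parts, and so it is a finite union of the atoms $E_i$. If (\ref{isom}) is finite, this applies to $\{|Z|>\eta\}$ for every $\eta>0$. As $Z$ is almost surely constant on each atom, $Z=\sum_ic_i{\bf 1}_{E_i}$ for some constants $c_i$. Consequently
\[
h=\sum_ic_ih_i,\qquad\Theta[h^2]=\sum_ic_i^2\,\Theta_i ,
\]
and (\ref{CS}) is the Cauchy--Schwarz inequality. The function $a$ corresponds to $c_i=h_i(x')/\Theta_i$, which gives the two stated values.
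\end{proof}

\section{Probability density and expectation values}\label{results}

Our method is to study the ratio $w_t=p_t/\rho_t$, which takes values in $(0,1]$ by (\ref{G2}). We run the heat flow on $w_t$ itself to produce a harmonic function, and then apply (\ref{CS}) to that function. The outcome is the following.

\begin{proposition}\label{L2}
On every connected minimal submanifold,
\begin{equation}
\varepsilon(t)\equiv\int_\M(w_t-a)^2\rho_t\,dv\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
L(t)=\int w_t^2\rho_t\,dv=T_tw_t(x')\le1 .
\]
We have $\int aw_t\rho_t\,dv=T_ta(x')=a(x')$ and $\int a^2\rho_t\,dv\le\Theta[a^2]=a(x')$. Hence $\varepsilon(t)\le L(t)-a(x')$, and it is enough to prove that
\begin{equation}\label{goal}
L_\infty\equiv\limsup_{t\to\infty}L(t)\le a(x').
\end{equation}

We first show that, for each fixed $y\in\M$ and $\tau\in\R$,
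\begin{equation}\label{shift}
T_{t+\tau}w_t(y)-T_tw_t(y)\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
Take $\lambda>0$ and $t>4|\tau|$. Write $w_t=w'+w''$, where $w'$ equals $w_t$ on $\{|\dR|\le\lambda\sqrt t\}$ and vanishes elsewhere. The lower bound for $\rho_t$ on this set, together with $L(t)\le1$, gives
\[
\|w'\|_{L^2(dv)}\le(4\pi t)^{d/4}e^{\lambda^2/8}.
\]
By the spectral theorem, the norm of $T_{t/2+\tau}-T_{t/2}$ on $L^2(dv)$ is at most $\sup_{\xi\ge0}|\tau|\xi e^{-\xi t/4}\le4|\tau|/t$. Also
\begin{equation}\label{ultra}
\|P(y,\cdot,t/2)\|^2_{L^2(dv)}=P(y,y,t)\le(4\pi t)^{-d/2}.
\end{equation}
Factoring $T_{t+\tau}-T_t=T_{t/2}(T_{t/2+\tau}-T_{t/2})$, we obtain
\[
|T_{t+\tau}w'(y)-T_tw'(y)|\le4|\tau|\,e^{\lambda^2/8}/t .
\]
For the other part we have $0\le w''\le u/(\lambda^2t)$. By (\ref{G3}), both $T_{t+\tau}w''(y)$ and $T_tw''(y)$ lie between zero and $[u(y)+2d(t+|\tau|)]/(\lambda^2t)$. So the absolute value of the difference in (\ref{shift}) has upper limit at most $2d/\lambda^2$. Since $\lambda$ is arbitrary, (\ref{shift}) holds.

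Now choose $t_j\to\infty$ with $L(t_j)\to L_\infty$. The functions $(y,t)\mapsto T_tw_{t_j}(y)$ solve the heat equation and take values in $[0,1]$. By interior estimates, a subsequence of $T_{t_j}w_{t_j}$ converges locally uniformly to a function $h$, and $h(x')=L_\infty$. Along this subsequence, (\ref{shift}) shows that $T_{t_j+\tau}w_{t_j}\to h$ pointwise for every real $\tau$. Dominated convergence then gives $T_\tau h=h$ for $\tau>0$, that is, $h\in\B$. For $\tau>0$, Fatou's lemma, the symmetry of $P$ and (\ref{G1}) give
\begin{align*}
\int h^2\rho_\tau\,dv&\le\liminf_j\int\big(T_{t_j-\tau}w_{t_j}\big)^2\rho_\tau\,dv\\
&\le\liminf_j\int w_{t_j}^2\,T_{t_j-\tau}\rho_\tau\,dv\ \le\ \liminf_j\int w_{t_j}^2\,\rho_{t_j}\,dv=L_\infty .
\end{align*}
Thus $\Theta[h^2]\le L_\infty$. Inequality (\ref{CS}) now gives $L_\infty^2\le a(x')L_\infty$, which proves (\ref{goal}).
\end{proof}

\subsection{The probability density in the long-time regime}

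\begin{theorem}\label{main}
Let $\M$ be any connected $d$-dimensional minimally immersed submanifold of $\R^n$, and let $\A$ be the amplitude (\ref{amp}). Then, for every $x'\in\M$,
\begin{equation}\label{LLT}
\lim_{t\to\infty}\ \sup_{x\in\M}\left|(4\pi t)^{d/2}P(x,x',t)-\A(x,x')\exp\left(-\frac{|\X(x)-\X(x')|^2}{4t}\right)\right|=0 .
\end{equation}
In particular $(4\pi t)^{d/2}P(x,x',t)\to\A(x,x')$ for all $x,x'$.
\end{theorem}

\begin{proof}
Fix $0<\eta<1$ and put $\tau=\eta t$. Since $p_{t+\tau}=T_\tau(w_t\rho_t)$,
\[
p_{t+\tau}-a\rho_{t+\tau}=T_\tau\big[(w_t-a)\rho_t\big]+\big[T_\tau(a\rho_t)-a\rho_t\big]+a\,(\rho_t-\rho_{t+\tau}).
\]
By the Cauchy--Schwarz inequality, (\ref{ultra}) and $\rho_t\le(4\pi t)^{-d/2}$, the first term is bounded in absolute value by $(8\pi\tau)^{-d/4}(4\pi t)^{-d/4}\varepsilon(t)^{1/2}$. Because $T_\tau a=a$, the second term at $x$ equals
\[
\int P(x,y,\tau)\,a(y)\,\big[\rho_t(y)-\rho_t(x)\big]\,dv_y .
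\]
Here $0\le a\le1$ and $|\rho_t(y)-\rho_t(x)|\le Ct^{-(d+1)/2}|\X(y)-\X(x)|$. By (\ref{G3}) with $\z=\X(x)$, this term is bounded by $Ct^{-(d+1)/2}\sqrt{2d\tau}$. The third term is bounded by $C\tau t^{-1-d/2}$, because $|\partial_t\rho_t|\le Ct^{-1-d/2}$. Altogether
\[
(t+\tau)^{d/2}\sup_\M|p_{t+\tau}-a\rho_{t+\tau}|\le C\left(\eta^{-d/4}\varepsilon(t)^{1/2}+\eta^{1/2}\right),
\]
where $C$ depends only on $d$. Let $t\to\infty$, using Proposition \ref{L2}, and then let $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor}
Let $\M$ be complete.

(i) If $\Theta<\infty$, then the sum (\ref{amp}) is finite, $\sum_ih_i=1$, $\sum_i\Theta_i=\Theta$, and
\begin{equation}\label{lower}
\lim_{t\to\infty}(4\pi t)^{d/2}P(x,x,t)=\sum_i\frac{h_i(x)^2}{\Theta_i}\ge\frac1\Theta .
\end{equation}
If in addition all bounded harmonic functions are constant, then $\A\equiv1/\Theta$.

(ii) If $d=2$, then $\A\equiv1/\Theta$, with the convention $1/\infty=0$. Thus on every complete minimal surface in $\R^n$,
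\begin{equation}
\lim_{t\to\infty}4\pi t\,P(x,x',t)=\frac1\Theta .
\end{equation}
\end{corollary}

\begin{proof}
(i) The immersion is proper, so $\{\zeta=\infty\}$ has probability one, and its $\mu$-measure is $\Theta[1]=\Theta$. By the proof of Proposition \ref{kernel}, it is a finite union of the atoms $E_i$. This gives both sums. The inequality in (\ref{lower}) follows from $1=(\sum_ih_i)^2\le\Theta\sum_ih_i^2/\Theta_i$. If the $h_i$ are constant, each equals its supremum one, so there is a single atom.

(ii) If $\A\equiv0$, then $\Theta=\infty$ by (i). Otherwise $\A(x,x)>0$, and Theorem \ref{main} gives $\int_1^\infty P(x,x,t)\,dt=\infty$. By (H2) all bounded harmonic functions are constant. Hence there is a single atom, with $h_1=1$ and $\Theta_1=\Theta[1]=\Theta$.
\end{proof}

\begin{remark}\label{CH}
Gimeno \cite{Gimeno} proved (\ref{gimeno}), and asked his question, for proper minimal immersions with $\Theta<\infty$ into any Cartan--Hadamard manifold. Theorem \ref{main} and Corollary \ref{cor}(i) hold in that setting, with $|\X-\z|$ replaced by the ambient distance $r_{\z}$. Indeed, the Hessian comparison theorem gives $\Delta_gr_{\z}^2\ge2d$, and $|\nabla r_{\z}|\le1$. Hence $\rho_t^{\z}$ is still a supersolution, and (\ref{G1}), (\ref{G2}) and Propositions \ref{mass} and \ref{kernel} are unchanged. We have $T_t1=1$ by \cite[Proposition 2.1]{Gimeno}, so $\int\rho_t^{\z}dv\le\Theta$ for all $\z$ and $t$. From (\ref{G2}), the bound $r_{\z}^2\rho_t^{\z}\le Ct\rho_{2t}^{\z}$ and the triangle inequality we get
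\[
T_t\,r_{\z}^2\le2r_{\z}^2+C\Theta t .
\]
This replaces (\ref{G3}) in the two places where it was used, and changes only the constants. So (\ref{lower}) answers the question affirmatively in its original generality.
\end{remark}

\begin{example}
The catenoid and Scherk's singly periodic surface have $\Theta=2$, so $4\pi tP\to1/2$ on both. On the surfaces of Costa and Enneper, $\Theta=3$ and $4\pi tP\to1/3$. For comparison, when $\Theta=2$ the bound (\ref{gimeno}) only places the on-diagonal upper limit between about $0.26$ and $1$.
\end{example}

\begin{example}
For $d\ge3$ the catenoid in $\R^{d+1}$ has $\Theta=2$, and its height $z$ is a harmonic function whose range is a bounded interval $(-H,H)$. Since $z$ is not constant and $\Theta_i\ge1$, there are exactly two atoms, each of density one. As $z$ is a combination of the two functions $h_\pm$, they must be $h_\pm=(1\pm z/H)/2$. Therefore
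\begin{equation}
\A(x,x')=\frac12\left(1+\frac{z(x)\,z(x')}{H^2}\right).
\end{equation}
In contrast with the two-dimensional case, the amplitude depends on the starting point.
\end{example}

\begin{example}
For $d\ge3$ the amplitude can be positive although $\Theta=\infty$. Let $\M$ be proper, with an end $U$ whose volume in $\{|\dR|\le r\}$ is comparable to $r^d$ for large $r$. Take a smooth function $0\le\chi\le1$, supported in $U$ and equal to one on $U$ outside a compact set. By (\ref{G2}), the functions $T_t\chi=\chi+\int_0^tT_\tau\Delta_g\chi\,d\tau$ converge uniformly to some $h\in\B$ with $0\le h\le1$. By (\ref{G1}),
\[
\int|h-\chi|\,\rho_t\,dv\le\|\Delta_g\chi\|_{L^1}\int_0^\infty\big(4\pi(t+\tau)\big)^{-d/2}d\tau\longrightarrow0 .
\]
Hence $0<\Theta[h]<\infty$, and (\ref{CS}) forces $\A>0$, whatever the other ends may be. This applies to the hypersurfaces with infinitely many planar ends constructed in \cite{KP}.
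\end{example}

\subsection{The observables for all time values}

In this subsection $\M$ is complete and $\F(t)<\infty$ for all $t$, so the immersion is proper. By (\ref{F}), it suffices that $V(r)$ grow at most exponentially. We consider the Fisher information, its excess over the flat value, and the tangential mean-square displacement:
\begin{equation}
I(t)=\int_\M\frac{|\nabla p_t|^2}{p_t}\,dv,\qquad J(t)=I(t)-\frac d{2t},\qquad Q(t)=\av{|\dR^T|^2}.
\end{equation}
Note that $0<Q(t)\le2dt$.

\begin{proposition}\label{entropy}
For all $t>0$,
\begin{equation}\label{ent}
I(t)\,Q(t)\ge d^2,\qquad J(t)\ge0,\qquad\int_0^tJ(\tau)\,d\tau\le\log\F(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi_r=\chi(u/r^2)$, where $\chi$ is smooth and nonincreasing, equal to one on $[0,1]$ and to zero on $[2,\infty)$. These functions have compact support and increase to one as $r\to\infty$. By (\ref{lap}), $|\nabla\chi_r|\le C/r$ and $|\Delta_g\chi_r|\le C/r^2$. Integration by parts gives
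\[
2d\int\chi_rp_t\,dv=-\int\chi_r\nabla u\cdot\nabla p_t\,dv-\int p_t\nabla\chi_r\cdot\nabla u\,dv\le2\sqrt{IQ}+\frac Cr\av{|\dR|}.
\]
The limit $r\to\infty$ is the first inequality. The second follows from it because $Q\le2dt$.

For the third, let $S(t)=-\int p_t\log p_t\,dv$. By (\ref{G2}) we have $p_t|\log p_t|\le C(\rho_t^{1/2}+\rho_t^2)$, and the integral of the right side is bounded for $t$ in compact subsets of $(0,\infty)$. Multiply the identity
\[
(\partial_t-\Delta_g)(-p_t\log p_t)=|\nabla p_t|^2/p_t
\]
by $\chi_r$, integrate over $\M\times[t_0,t]$, and move $\Delta_g$ onto $\chi_r$. As $r\to\infty$ we find $S(t)-S(t_0)=\int_{t_0}^tI\,d\tau$. Since $\av u=2dt$,
\[
\mathcal E(t)\equiv\int p_t\log\frac{\rho_t}{p_t}\,dv=S(t)-\frac d2\log(4\pi t)-\frac d2 .
\]
Therefore $\int_{t_0}^tJ\,d\tau=\mathcal E(t)-\mathcal E(t_0)$. Now $\mathcal E(t_0)\ge0$ by (\ref{G2}), and $\mathcal E(t)\le\log\F(t)$ by Jensen's inequality. It remains to let $t_0\to0$.
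\end{proof}

\subsubsection{The intrinsic observable}

\begin{theorem}\label{geodesic}
For all $t>0$,
\begin{equation}\label{s2}
2dt\le\av{s^2}\le2dt+2t\int_0^t\sqrt{\tau/t}\;J(\tau)\,d\tau\le2t\,\big(d+\log\F(t)\big).
\end{equation}
If $\Theta<\infty$, then $\av{s^2}\le2t(d+\log\Theta)$ at all times, and $\av{s^2}/2dt\to1$ as $t\to\infty$.
\end{theorem}

\begin{proof}
The lower bound follows from $s\ge|\dR|$. For $r>0$ let $f=\min(s,r)$ and $y(t)=\av{f^2}$. The function $f^2-r^2$ is Lipschitz with compact support, $|\nabla f|\le1$, and $T_t1=1$. Hence
\[
y'(t)=\int(f^2-r^2)\Delta_gp_t\,dv=-2\int f\,\nabla f\cdot\nabla p_t\,dv\le2\sqrt{y(t)I(t)} .
\]
Since $y(t)\to0$ as $t\to0$, integration and the Cauchy--Schwarz inequality give
\[
y(t)\le\left(\int_0^t\sqrt{I}\,d\tau\right)^2\le2\sqrt t\int_0^t\sqrt\tau\,I\,d\tau=2dt+2\sqrt t\int_0^t\sqrt\tau\,J\,d\tau .
\]
Letting $r\to\infty$ and using (\ref{ent}), we get (\ref{s2}). If $\Theta<\infty$, then $\int_0^\infty J\,d\tau\le\log\Theta$, so the integral in (\ref{s2}) tends to zero by dominated convergence.
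\end{proof}

\subsubsection{Higher moments of the extrinsic observable}

It is convenient to express the fourth moment through an effective dimension,
\begin{equation}
d_{\rm eff}(t)=\frac{2\av{\dR^2}^2}{\av{|\dR|^4}-\av{\dR^2}^2}.
\end{equation}
For a centred isotropic Gaussian vector in $\R^m$ this ratio equals $m$. Part (i) below is an elementary comparison in the spirit of \cite{CLY}. It implies $d_{\rm eff}\ge d$, and part (ii) is an estimate in the opposite direction.

\begin{theorem}\label{moments}
(i) For every integer $k\ge2$ and every $t>0$,
\begin{equation}\label{upper}
\av{|\dR|^{2k}}\le(4t)^k\,\frac{\Gamma(k+d/2)}{\Gamma(d/2)},
\end{equation}
and the inequality is strict unless $\M$ is a $d$-plane.

(ii) For every $t>0$,
\begin{equation}\label{sumrule}
0\le\int_0^t\big(d_{\rm eff}(\tau)-d\big)\frac{d\tau}\tau\le2\log\F(t).
\end{equation}
In particular, if $V(r)\le Cr^\alpha$ for $r\ge1$, then
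\begin{equation}\label{alpha}
\limsup_{t\to\infty}\frac1{\log t}\int_1^td_{\rm eff}(\tau)\frac{d\tau}\tau\le\alpha .
\end{equation}
\end{theorem}

\begin{proof}
(i) Insert (\ref{lapk}) in (\ref{dynkin}) and drop the negative term. Induction on $k$ gives (\ref{upper}). Since $P>0$, equality forces $\dR^N\equiv0$. Near $x'$, write $\M$ as the graph of a function $\varphi(\xi)$ over its tangent plane. The condition $\dR^N\equiv0$ is Euler's relation $\xi\cdot\nabla\varphi=\varphi$. As $\nabla\varphi(0)=0$, it gives $\varphi=0$. Minimal immersions are analytic and $\M$ is connected and complete, so $\M$ is a plane.

(ii) We have $\Delta_gu^2=4d\,u+8|\dR^T|^2$. By (\ref{dynkin}), $\av{u^2}-\av u^2=8\int_0^tQ\,d\tau$, and so
\[
d_{\rm eff}(t)=\frac{d^2t^2}{\int_0^tQ\,d\tau}\ge d .
\]
The Cauchy--Schwarz inequality and (\ref{ent}) give
\[
\frac{t^4}4=\left(\int_0^t\tau\,d\tau\right)^2\le\int_0^tQ\,d\tau\int_0^t\frac{\tau^2}Q\,d\tau\le\frac1{d^2}\int_0^tQ\,d\tau\int_0^t\tau^2I\,d\tau .
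\]
Hence $d_{\rm eff}(t)-d\le4t^{-2}\int_0^t\tau^2J\,d\tau$. By Fubini's theorem the integral in (\ref{sumrule}) is at most
\[
\int_0^t\tau^2J(\tau)\left(\int_\tau^\infty\frac{4\,d\sigma}{\sigma^3}\right)d\tau=2\int_0^tJ\,d\tau\le2\log\F(t).
\]
Under the growth condition, (\ref{F}) gives $\F(t)\le Ct^{(\alpha-d)/2}$ for $t\ge1$, and (\ref{alpha}) follows.
\end{proof}

\begin{example}\label{schwarz}
The constant $2$ in (\ref{sumrule}) cannot be lowered, and equality can hold in (\ref{alpha}). Let $\M$ be the Schwarz P surface, for which $d=2$ and $V(r)$ is comparable to $r^3$ for large $r$. The process $\dR(B_t)$ is a martingale with covariation matrix $2\int_0^t\Pi(B_\tau)\,d\tau$, where $\Pi$ is the orthogonal projection on the tangent plane. Brownian motion on the compact quotient of $\M$ by its lattice is ergodic, so the time average of $\Pi$ tends to its area average. That average has trace two and commutes with the cubic group, so it is $2/3$ times the identity. This is the well-known factor of \cite{AW}.

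By (P2), $\dR/\sqrt t$ converges in law to an isotropic Gaussian in $\R^3$. By (\ref{upper}) the moments converge as well. Therefore $d_{\rm eff}(t)\to3$, and the integral and the upper bound in (\ref{sumrule}) are both asymptotic to $\log t$.
\end{example}

\subsection{The observables in the long-time regime}

Example \ref{schwarz} shows that the higher moments need not approach their flat values. They do so whenever the density at infinity is finite.

\begin{theorem}\label{limit}
Let $\M$ be complete, with $\Theta<\infty$. Then, for every real $q\ge0$,
\begin{equation}\label{TV}
\lim_{t\to\infty}\int_\M\left(\frac{|\dR|}{\sqrt t}\right)^q\,\big|P(x,x',t)-\A(x,x')\rho_t(x)\big|\,dv=0
\end{equation}
and
\begin{equation}\label{allmom}
\lim_{t\to\infty}\frac{\av{|\dR|^q}}{(4t)^{q/2}}=\lim_{t\to\infty}\frac{\av{s^q}}{(4t)^{q/2}}=\frac{\Gamma\big((d+q)/2\big)}{\Gamma(d/2)} .
\end{equation}
\end{theorem}

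\begin{proof}
We have $(u/t)^q\rho_t\le C\rho_{2t}$. By the Cauchy--Schwarz inequality, the integral in (\ref{TV}) is at most $\sqrt{C\Theta\,\varepsilon(t)}$, which tends to zero.

For $\lambda\ge0$ we have $e^{-\lambda u/4t}\rho_t=(1+\lambda)^{-d/2}\rho_{t/(1+\lambda)}$. Also $\Theta[a]=\sum_ih_i(x')=1$, by Proposition \ref{kernel} and Corollary \ref{cor}. Hence (\ref{TV}) with $q=0$ gives
\[
\av{e^{-\lambda u/4t}}\longrightarrow(1+\lambda)^{-d/2}.
\]
So $u/4t$ converges in law to the gamma distribution of shape $d/2$. All its moments are bounded by (\ref{upper}), and therefore they converge. This proves the claim for $|\dR|$.

By Theorem \ref{geodesic}, the nonnegative variable $(s^2-u)/t$ has mean tending to zero. Thus $s^2/4t$ has the same limit law as $u/4t$. By (\ref{G2}) and (H3) we have $p_t\le Ct^{-d/2}e^{-s^2/5t}$. Since $s\ge|\dR|$, for every $k$
\[
(s^2/t)^kp_t\le Ct^{-d/2}e^{-s^2/8t}\le C\rho_{2t}.
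\]
Each moment of $s^2/t$ is thus bounded in time, and the claim for $s$ follows.
\end{proof}

\begin{example}
Let $\M$ be a complete orientable minimal surface of finite total curvature in $\R^3$. As $t\to\infty$, the area measure of $\X/\sqrt t$ converges to that of finitely many planes through the origin, one for each end \cite{JM}. Let ${\bf N}_j$ be their unit normals and $n_j$ their multiplicities, so that $\Theta=\sum_jn_j$. By (\ref{TV}) and Corollary \ref{cor}(ii), $\dR/\sqrt t$ converges, with all its moments, to the mixture with weights $n_j/\Theta$ of the flat Gaussian laws on these planes. For the projection on the horizontal plane we find, restoring $D$,
\begin{equation}
\lim_{t\to\infty}\frac{\av{\dR_\perp^2}}{4t}=\frac D2\sum_j\frac{n_j}\Theta\left(1+N_{j,z}^2\right).
\end{equation}
This is the long-time counterpart of the short-time coefficient $D_{proj}=\frac D2(1+N_z^2)$ of \cite{CV}. The normal at the starting point is replaced by an average over the ends.
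\end{example}

\section{Concluding perspective}\label{conclusion}

We have extended the exact formulas (\ref{einstein}) from two moments to the long-time probability density. On every connected minimal submanifold, the density is the flat Gaussian in the Euclidean displacement multiplied by the amplitude (\ref{amp}), up to a uniform error $o(t^{-d/2})$. For complete surfaces the amplitude is the single number $1/\Theta$. When $\Theta$ is finite, the geodesic and Euclidean distances travelled by the particle have the same limit law and the same limiting moments. At finite times, the deviations of $\av{s^2}$ and of the fourth Euclidean moment are controlled by the logarithm of the Gaussian area.

Several questions remain. Our proof gives no rate for $\varepsilon(t)$, and it would be useful to relate this rate to the necks through which the particle passes between sheets. When the amplitude vanishes, as it does on the helicoid, Theorem \ref{main} says only that $P=o(t^{-d/2})$, and another normalization is needed to see the profile. Finally, we do not know whether the logarithmic average in (\ref{alpha}) can be removed for embedded surfaces of bounded curvature.

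\appendix
\section{Some standard theorems}

\subsection{Heat kernel theorems}

The following statements hold on any connected Riemannian manifold.

\medskip\noindent
(H1) \emph{Comparison} \cite{Gbook}. If $v\ge0$ is smooth on $\M\times[0,\infty)$ and $\partial_tv\ge\Delta_gv$, then $T_t[v(\cdot,0)]\le v(\cdot,t)$. This follows from the maximum principle on relatively compact domains, whose Dirichlet heat kernels increase to $P$.

\medskip\noindent
(H2) \emph{Recurrence} \cite{Gsurvey}. If $\int_1^\infty P(x,x,t)\,dt=\infty$ for some $x$, then every positive superharmonic function is constant. In particular, every bounded harmonic function is constant.

\medskip\noindent
(H3) \emph{Off-diagonal bound} \cite{Ggauss}. If $P(x,x,t)\le Ct^{-d/2}$ for all $x$ and $t$, then $P(x,x',t)\le C't^{-d/2}e^{-s^2/5t}$ for all $x,x'$ and $t$, where $s$ is the geodesic distance between $x$ and $x'$.

\subsection{Martingale theorems}

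\noindent
(P1) \emph{Invariant variables.} A random variable is called invariant if it vanishes on $\{\zeta<\infty\}$ and is unchanged by time shifts. Functions of $B_t$ are set equal to zero for $t\ge\zeta$. If $h\in\B$, then $h(B_t)$ is a bounded martingale. It converges almost surely to the invariant variable $Z=\limsup_th(B_t)$, and $h(x)=\mathbb E_xZ$.

Conversely, let $Z$ be bounded and invariant, and put $h_Z(x)=\mathbb E_xZ$. By the Markov property, $h_Z(B_t)$ is the conditional expectation of $Z$ given the path up to time $t$. So $h_Z\in\B$, and $h_Z(B_t)\to Z$ almost surely by L\'evy's theorem. Now take $Z={\bf 1}_E$. Since $P>0$, the function $h_E$ vanishes either everywhere or nowhere. In the second case $h_E(B_t)\to1$ with positive probability, so $\sup h_E=1$.

\medskip\noindent
(P2) \emph{Central limit theorem} \cite[Ch.~7]{EK}. Let ${\bf Y}_t$ be a continuous martingale in $\R^n$ starting at zero. If its covariation matrix divided by $t$ converges in probability to a constant matrix $\Sigma$, then ${\bf Y}_t/\sqrt t$ converges in law to the centred Gaussian with covariance $\Sigma$.

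\end{document}
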